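\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Fault Tolerant Quantum Bus Architecture with Constant Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Entanglement swapping connects distant memory nodes of a nearest neighbor quantum computer in constant time. The known ways to protect many such connections from noise enlarge the computer by a factor that grows with its size. We show that this factor can be constant. In any dimension $D\ge2$, any network of local stabilizer states and Bell measurements can be made to tolerate noise below a fixed threshold by stretching its sides by a factor close to one and adding a polylogarithmic margin. Consequently $n$ memory nodes can be connected in arbitrary pairs, simultaneously and in constant depth, with $O(n^{D/(D-1)})$ noisy qubits. This is optimal even for perfect qubits. It improves the previous bounds of $O(n^{3/2}\log^3n)$ in three dimensions and $O(n^2\log^3n)$ in a thickened plane. A planar array of $O(n^2)$ noisy qubits also suffices for any $n$ qubit Clifford operation.
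\end{abstract}

\maketitle

Von Neumann's method for building a reliable machine from unreliable parts replaces each wire by a bundle whose thickness grows with the size of the machine \cite{vn}. Later work showed that this growth can often be avoided \cite{pip}. The same issue arises in the wiring of a quantum computer. Brennen, Song and Williams \cite{bsw} proposed to connect the memory nodes of a nearest neighbor lattice through a bus of refreshable qubits. Entanglement swapping along the bus takes a time independent of distance, but the fidelity decays exponentially and has to be restored by purification. They left open how best to share a limited number of bus qubits among many simultaneous connections.

It is now known that a single connection can be protected within constant depth. In three dimensions this is done with a cluster state \cite{rbh}. A cross section $O(\log^2L)$ suffices for distance $L$, and at least logarithmic growth is necessary \cite{ck1}. In the plane, Harley and K\"onig \cite{hk}, completing a sketch in Ref.~\cite{pers}, use a strip of polylogarithmic width. Their method extends to planar layouts of one dimensional Clifford circuits, with polylogarithmic overhead \cite{hk,ckp}. For many connections the best result we know is that of Choe and K\"onig \cite{ck2}, who give each pair of nodes its own protected bus. For $n$ nodes this takes $O(n^{3/2}\log^3n)$ qubits in three dimensions, or $O(n^2\log^3n)$ in a slab of logarithmic thickness. Constant rate codes remove the overhead in space \cite{yk}, even on a line \cite{gb}. Those two schemes have a growing overhead in time, however, and time becomes length when a circuit is unfolded into a bus.

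In this paper we remove the overhead in all directions at once. Our approach leaves the bus as it is and encloses regions of it in thin shells that measure random parity checks. A shell costs only the surface of a region, so its relative cost can be made small. The shells are protected in turn by smaller shells, and the costs form a convergent product. The individual checks are a geometric form of coherent Pauli checks \cite{cpc}. Random checks have also been used, singly and recursively, to reduce noise in Clifford circuits whose error rate decreases with their size \cite{clinr}. The analysis by scales follows G\'acs \cite{gacs}, and the convergent product is in the spirit of Refs.~\cite{yk,gb}. What we add is a layout of checks that corrects its own faults, keeps the lattice geometry, and can be iterated without losing a constant factor at each step.

Our model is a lattice generalization of entanglement swapping \cite{vb}. A \emph{network} of width $w$ occupies a box in $\mathbb Z^D$. Each edge carries at most $w$ pairs of qubits, with one qubit of each pair at either end. A site may also hold up to $w$ output qubits, and is then called a \emph{terminal}. Each site $v$ prepares a stabilizer state $\psi_v$ of all its qubits, and every pair is measured in the Bell basis. An outcome $m$ assigns a Pauli operator to each edge. The unnormalized output $\Psi(m)$ is the contraction of the $\psi_v$ with these operators inserted on the edges. By applying Paulis to the $\psi_v$ we can assume $\Psi(0)\ne0$, and we call this the \emph{target state}.

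The bus of Ref.~\cite{bsw} is the case in which each site holds Bell pairs. Any constant depth nearest neighbor Clifford circuit with Pauli measurements is also a network, up to Pauli corrections. Conversely, if each site is replaced by a cube of constantly many qubits, a network becomes a constant depth nearest neighbor circuit on an ordinary grid.

We use local stochastic Pauli noise \cite{got}. Any preparation, gate, measurement or waiting step may suffer a Pauli error, and any $j$ given locations are all faulty with probability at most $p^j$. As in Refs.~\cite{ck1,hk,ck2}, classical processing is reliable and is not counted in the depth. Distances are in the maximum norm, and constants may depend on $D$, $w$ and the parameter $\eta$ below. Our main result is the following.

\emph{Fix $D\ge2$, $w\ge D$ and $\eta>0$. There is a threshold $p_*>0$ with this property. Take any network of width $w$ with sides $L_k\le L$, and any $0<\epsilon<1/2$. There is a network of width $w$ with the same outputs and with sides at most}
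\begin{equation}
(1+\eta)(L_k+\ell),\qquad \ell=O\big(\log^{D+9}(L/\epsilon)\big),
\label{size}
\end{equation}
\emph{and a decoder running in time ${\rm poly}(L/\epsilon)$. For $p\le p_*$, except with probability $\epsilon$, the decoded output is the target state up to a Pauli error on a random set $\Delta$ of terminals. This set satisfies}
\begin{equation}
\Pr[S\subseteq\Delta]\le(p/p_*)^{|S|}
\label{ls}
\end{equation}
\emph{for every set $S$ of terminals whose mutual distances in the original network are at least $\ell$.}

In particular each terminal has error rate at most $\epsilon+O(p)$, however the terminals are arranged. We first construct one level of shells under ideal operations. We then show that it corrects sparse errors, iterate it, and apply the result to nonlocal gates.

We write Paulis, modulo phases, as binary vectors with commutator form $\langle\,,\rangle$, and use $\propto$ for equality up to a nonzero factor. A stabilizer of $\psi_v$ has a part on the edges and a part on the outputs. Let $G$ be the space of pairs $(x,g)$ spanned by these vectors over all sites. Applying the stabilizers to the site states gives
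\begin{equation}
\Psi(m+x)\propto g\,\Psi(m)\quad\text{for all $m$ and }(x,g)\in G.
\label{gauge}
\end{equation}

For a set $C$ of sites, let $\partial C$ be the edges with exactly one end in $C$. A \emph{web} on $C$ \cite{webs} is an assignment $u$ of Paulis to the edges touching $C$ with the following property. At each $v\in C$ its restriction, with the identity on the outputs, stabilizes $\psi_v$ up to sign. Webs form a linear space $W(C)$, and we need four facts about them.

(i) Inserting $u(e)$ on every $e\in\partial C$ multiplies the contraction by ${\rm sgn}(u)(-1)^{\langle u,x\rangle}$. Here $x$ is the sum of the Paulis lying on the $C$ side of these insertions, and the sign ${\rm sgn}(u)$ depends only on $u$. To see this, commute the insertions inward and apply the stabilizer of every site in $C$. The two copies of $u(e)$ on an inner edge cancel after commuting through $x(e)$.

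(ii) For the same reason, $(u|_{\partial C},0)\in G$.

(iii) If $u\in W(C)$ and $u'\in W(C')$, then $\sum\langle u(e),u'(e)\rangle=0$, where the sum is over $\partial(C\cap C')$. Indeed the two webs commute at each site of $C\cap C'$, and inner edges are counted twice.

(iv) If $x$ is supported on edges touching $C$ and is orthogonal to $W(C)$, then $(x,g)\in G$ for some $g$ on the terminals of $C$. This is linear duality. A Pauli commuting with all stabilizers of $\psi_v$ is itself one up to sign, so $W(C)$ is the orthogonal complement of the edge parts of the stabilizers in $C$.

Taking $C$ to be the whole network, (i) and (iv) show that every possible outcome $m$ has a correction $g$ with $(m,g)\in G$. It is found by Gaussian elimination.

We now build a network $\mathcal N'$ that protects a given network $\mathcal N$ against errors confined to a few cubes of side $b$. Throughout, $b$ is at least a sufficiently large constant $b_*$. Set
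\begin{equation}
\begin{aligned}
t&=3^Db, & h&=4Dtb+1,\\
r&=b^{D+2}, & \sigma&=2rhb,\\
B&=h(\sigma+2rh), & R&=8tB.
\end{aligned}
\label{par}
\end{equation}
Then $B=O(b^{D+7})$ and $R=O(b^{D+8})$.

In each direction and for each integer $j$, insert $2rh$ new hyperplanes of sites between the old coordinates $j\sigma-1$ and $j\sigma$. Assign them to \emph{grid} number $j\bmod h$. The hyperplanes of one grid form its \emph{wall}, which divides the old sites into cubic \emph{cells}. Cutting along the middle of the wall divides the new lattice into cubes of side $B$, one around each cell. We call these the \emph{boxes} of the cells, and we keep the cells that meet $\mathcal N$. A side $L_k$ of $\mathcal N$ grows to at most
\begin{equation}
(1+1/b)L_k+3B.
\label{stretch}
\end{equation}

Some edges of the new lattice are pieces of old edges, namely those whose transverse coordinates are all old. Call the other edges \emph{free}. Every edge lying within a new hyperplane is free. Old sites keep their states. A new site on an old edge holds Bell pairs that pass along the qubits of that edge.

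The \emph{depth} of a site in a box is its distance to the exterior of the box. The sites of a given depth form a \emph{layer}, which is the surface of a cube. Depths $1,\dots,rh$ lie in the wall. Divide them into $r$ shells of $h$ consecutive layers each. Each shell $\alpha$ will measure one check. Let $\Gamma_\alpha$ be the graph formed by its sites and the free edges between them. In two dimensions this is a thick square loop.

Each layer is connected in $\Gamma_\alpha$, since $D\ge2$. Moreover, let $H$ be a hyperplane of another grid. Every site of $\Gamma_\alpha\cap H$ is joined to every layer of the shell by a path within $\Gamma_\alpha\cap H$. This is because the depth can be raised or lowered by changing only coordinates that belong to the grid of $\alpha$, and such moves stay in $H$. A box spans a full period, so it meets hyperplanes of every other grid. Hence $\Gamma_\alpha$ is connected.

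Each edge of $\Gamma_\alpha$ carries one pair of qubits for $\alpha$, and each site of $\Gamma_\alpha$ holds a GHZ state $\sum_a|a\cdots a\rangle$ on the ends of these edges. A site lies in at most one shell per grid and in the walls of at most $D$ grids. Thus a free edge carries at most $D\le w$ pairs, and \emph{the width does not increase}.

Choose a web $u_\alpha\in W(C)$ of $\mathcal N$ for each shell $\alpha$ of a cell $C$. For each $e\in\partial C$, the \emph{attachment} of $\alpha$ to $e$ is the site where $e$ crosses the innermost layer of $\alpha$. There the GHZ bit controls the Pauli $u_\alpha(e)$ on the passing qubits. At one chosen root of $\Gamma_\alpha$ we also apply the phase ${\rm sgn}(u_\alpha)^a$. A position on an old edge is \emph{inside} $\alpha$ if the edge has both ends in $C$, or if the position lies between $C$ and an attachment of $\alpha$.

Overlapping checks need not commute, and we compensate for this as follows. Define
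\begin{equation}
\omega_{\alpha\beta}=\sum\langle u_\alpha(e),u_\beta(e)\rangle ,
\end{equation}
summed over the attachments of $\beta$ inside $\alpha$. For two shells of the same grid the sum is empty, or it runs over the whole boundary of a common cell and vanishes by (iii). For cells $C,C'$ of different grids, $\partial C$ and $\partial C'$ are disjoint. Then $\partial(C\cap C')$ is the disjoint union of the edges counted in $\omega_{\alpha\beta}$ and in $\omega_{\beta\alpha}$, so these are equal by (iii).

If $\omega_{\alpha\beta}=1$ the cells overlap, and the two shells share a site $q_{\alpha\beta}=q_{\beta\alpha}$. To find one, take the first coordinate on a face of $\alpha$ within the range of $C'$, the second on a face of $\beta$ within the range of $C$, and the others in both ranges. At this site we apply a CPHASE gate between the two GHZ bits. All site states are stabilizer states, so this defines a network $\mathcal N'$.

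We compute its output $\Psi'(m)$. Write the outcome on an edge of $\Gamma_\alpha$ as $X^\xi Z^\zeta$. Let $s_\alpha(v)$ be the sum of the bits $\xi$ along a fixed spanning tree from the root to $v$. The contraction vanishes unless
\begin{equation}
\xi_{vv'}+s_\alpha(v)+s_\alpha(v')=0
\label{loop}
\end{equation}
on every edge $vv'$ of every $\Gamma_\alpha$. When this holds, the GHZ bit at $v$ is $a_\alpha+s_\alpha(v)$, where $a_\alpha$ is its value at the root. Therefore $\Psi'(m)=\sum_aT(a)$, where $T(a)$ is a multiple of a contraction of $\mathcal N$. In particular $T(0)\propto\Psi(\pi m)$, with
\begin{equation}
(\pi m)(e)=\sum_{\text{pieces }e'\text{ of }e}m(e')+\sum_{(\beta,v)}s_\beta(v)\,u_\beta(e).
\label{pi}
\end{equation}
The last sum is over the shells $\beta$ attached to $e$, with $v$ the attachment. Let $x_\alpha$ be the same expression with only the terms inside $\alpha$ retained.

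Flipping $a_\alpha$ inserts $u_\alpha$ on $\partial C$. By (i), this and the root phase multiply $T(a)$ by $-1$ raised to the power $\langle u_\alpha,x_\alpha\rangle+\sum_\beta\omega_{\alpha\beta}a_\beta$. The CPHASE gates contribute the exponent $\sum_\beta\omega_{\alpha\beta}[a_\beta+s_\beta(q_{\alpha\beta})]$, and the outcomes on $\Gamma_\alpha$ contribute $\sum\zeta$. The terms in $a_\beta$ cancel. The total exponent is
\begin{equation}
\chi_\alpha(m)=\sum_{\Gamma_\alpha}\zeta+\langle u_\alpha,x_\alpha\rangle+\sum_\beta\omega_{\alpha\beta}\,s_\beta(q_{\alpha\beta}),
\label{chi}
\end{equation}
which does not depend on $a$.

The \emph{syndrome} of $m$ consists of the bits $\chi_\alpha$ and the left sides of Eq.~(\ref{loop}). Call $m$ \emph{silent} if its syndrome is zero. Summing over $a$ gives
\begin{equation}
\Psi'(m)\propto
\begin{cases}\Psi(\pi m)&\text{if $m$ is silent,}\\ 0&\text{otherwise.}\end{cases}
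\label{ideal}
\end{equation}
So $\mathcal N'$ has the same target state as $\mathcal N$. The syndrome and the map $\pi$ are linear. Each syndrome bit depends only on edges in a cube of side $3B$, and $(\pi m)(e)$ depends only on edges within $2B$ of the lower end of $e$.

We turn to noise. Tile the new lattice by cubes of side $b$, called \emph{blocks}, and assign each edge to the block of its lower end. An \emph{error} $f$ is a change in the recorded outcomes. Its \emph{weight} is the number of blocks on which it is nonzero. The central step is that small undetected errors are harmless away from the terminals.

\emph{(A) The webs can be chosen so that every silent $f$ of weight at most $2t$ satisfies $(\pi f,g)\in G$, for some $g$ on terminals within distance $B$ of the support of $f$.}

The difficulty is that $f$ may flip the GHZ bit along part of a shell, which spreads an error over a long stretch of $\mathcal N$. The thickness of the shells and the choice among many grids keep this under control.

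Call a hyperplane \emph{clean} if it contains no end of an edge where $f\ne0$. At most $2tD(b+1)<h$ hyperplanes are not clean. There are $h$ grids, so one of them has only clean hyperplanes. Fix this grid. Likewise each shell has a layer whose faces all lie in clean hyperplanes.

Let $\beta$ be a shell of another grid. Each site where $\Gamma_\beta$ meets the clean wall is joined to the clean layer of $\beta$ by a path within a clean hyperplane. By Eq.~(\ref{loop}), $s_\beta$ has the same value at all these sites. Add a constant to $s_\beta$ to make this value zero. This leaves every $\chi_\alpha$ unchanged, since the last two terms of Eq.~(\ref{chi}) each change by the same multiple of $\omega_{\alpha\beta}$. By (ii) it changes $(\pi f,0)$ only by an element of $G$. For shells of the clean grid itself, $f$ vanishes on $\Gamma_\beta$ and $s_\beta=0$ already.

Let $x$ be given by Eq.~(\ref{pi}) for $f$, using the shifted functions $s_\beta$. It vanishes on every old edge that crosses the clean wall. Thus $x=\sum_Cx_C$, where $x_C$ lives on the inner edges of a cell $C$ of the clean grid. For a shell $\alpha$ of $C$, the first and last terms of Eq.~(\ref{chi}) vanish, and silence gives
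\begin{equation}
\langle u_\alpha,x_C\rangle=0 .
\label{test}
\end{equation}

Each value $s_\beta(v)$ entering $x_C$ can be found by summing $\xi$ along a fixed path in $\Gamma_\beta$ from $v$ to the wall. The path stays in the box of $C$ until it first reaches the wall. This gives a linear formula for $x_C$ in terms of $f$ on that box, which makes sense for every $f$ and every cell. It involves only the webs of cells of \emph{other} grids that overlap $C$.

Now choose all webs independently and uniformly from their spaces $W(C)$. Call a cell $C$ \emph{defective} if, for some $f$ of weight at most $2t$ on its box, $x_C$ passes all $r$ tests (\ref{test}) but is not orthogonal to $W(C)$. With the webs of the other cells fixed, this happens with probability at most $2^{-r}$ for each $f$. The number of $f$ is at most
\begin{equation}
\big(B^D4^{wDb^D}\big)^{2t}=2^{O(b^{D+1})}.
\end{equation}
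So $C$ is defective with probability at most $2^{-r/2}$. This event involves the webs of at most $2^Dh$ cells, and it shares variables with at most $4^Dh^2$ other such events.

We apply the Lov\'asz local lemma in the form of Ref.~\cite{mt}. Suppose that events are determined by independent variables, each has probability at most $P$, each shares variables with at most $k$ others, and $3P(k+1)\le1$. Then some assignment avoids them all, and it is found with an expected number of resamplings linear in the number of events. The condition holds here for large $b$, so we can choose webs with no defective cell. Testing a cell takes time $b^{O(b)}$, by listing the sets of $2t$ blocks and using linear algebra on each.

With this choice, Eq.~(\ref{test}) makes $x_C$ orthogonal to $W(C)$. By (iv), $(x_C,g_C)\in G$ with $g_C$ on the terminals of $C$. If $f$ vanishes on the box of $C$ then $x_C=0$, and we take $g_C=0$. Summing over the cells proves (A).

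Next we give a decoder that works in overlapping windows, a device familiar from surface codes \cite{win}. Suppose the true outcome is $m$ and the record is $y=m+f$. By Eq.~(\ref{ideal}), $y$ and $f$ have the same syndrome. Distances between blocks are measured between their lowest corners. A block \emph{feeds} a syndrome bit if the bit depends on one of its edges. Two blocks are \emph{linked} if they are within $4B$ of each other, which is the case whenever they feed a common bit. A connected set of at most $2t+1$ linked blocks has diameter at most $R$.

The \emph{window} of a block $z$ is the set of syndrome bits fed by blocks within $3R$ of $z$. Order errors by weight, and lexicographically within each weight. Let $f^z$ be the first error of weight at most $t$ that reproduces the observed bits in the window, or zero if there is none. It is supported within $4R$ of $z$ and can be found in time $b^{O(b)}$. Define $\hat f$ to agree with $f^z$ on the block $z$, for each $z$. The decoder passes $\pi(y+\hat f)$ to $\mathcal N$ as its record of outcomes.

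\emph{(B) One can write $\pi(y+\hat f)=m_++f_+$ with $\Psi(m_+)\propto g\Psi'(m)$. Here $g$ acts only on terminals within $5R$ of a nonzero block of $f$. Furthermore, $f_+(e)\ne0$ only if $f$ has more than $t$ nonzero blocks within $7R$ of the lower end of $e$.}

To prove this, call $z$ \emph{sparse} if $f$ has at most $t$ nonzero blocks within $6R$ of it. Let $z$ be sparse and let $z'$ be within $2R$ of $z$. Restricting $f$ shows that the problems defining $f^z$ and $f^{z'}$ both have solutions. We claim that $f^z$ and $f^{z'}$ agree on $z'$.

If not, let $J$ be the linked component of $z'$ in the union of their supports. It has at most $2t$ blocks, so it lies within $R$ of $z'$ and within $3R$ of $z$. Every bit fed by $J$ is therefore in both windows, and no other block of the two supports feeds such a bit. Exchanging the parts of $f^z$ and $f^{z'}$ on $J$ thus preserves both sets of constraints. One of the two new errors comes earlier in the order than the one it replaces, which is a contradiction. Hence $\hat f=f^z$ within $2R$ of $z$.

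Now divide the union of the supports of $f$ and $\hat f$ into linked components. Suppose a component $J$ contains a sparse block $z$. The union has at most $2t$ blocks within $2R$ of $z$, so $J$ has at most $2t$ blocks and lies within $R$ of $z$. The bits fed by $J$ are in the window of $z$, where $f$ and $f^z$ have the same syndrome. The blocks feeding these bits are within $2R$ of $z$, where $f^z=\hat f$. It follows that $(f+\hat f)|_J$ is silent, and (A) applies to it.

Let $f_1$ be the part of $f+\hat f$ on all such components, and let $f_2$ be the rest. Put $m_+=\pi(m+f_1)$ and $f_+=\pi f_2$. By (A) and Eqs.~(\ref{gauge}) and (\ref{ideal}), $\Psi(m_+)\propto g\Psi'(m)$. The bound on the support of $g$ holds because $\hat f$ vanishes on blocks farther than $4R$ from the nonzero blocks of $f$. The bound on $f_+$ holds because no block of $f_2$ is sparse and $\pi$ has range $2B$. This proves (B).

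Statement (B) turns a noisy run of $\mathcal N'$ into a less noisy run of $\mathcal N$, so it can be iterated. Let $b_{K-1}$ be the least integer $b\ge b_*$ with $b^b\ge L^D/\epsilon$, and set $b_K=b_{K-1}^{D+9}$. As long as $b_{i+1}>b_*^{D+10}$, continue downward with $b_i=\lceil b_{i+1}^{1/(D+10)}\rceil$. This fixes the number of levels $K$, and
\begin{equation}
b_*\le b_0\le b_*^{D+10},\qquad b_i^{D+9}\le b_{i+1}\le b_i^{D+10}.
\label{scales}
\end{equation}
In particular $b_{i+1}\ge8R_i$, where subscripts indicate the parameters (\ref{par}) at $b=b_i$.

Let $\mathcal N_K$ be the given network, and let $\mathcal N_i$ protect $\mathcal N_{i+1}$ with parameter $b_i$. Only $\mathcal N_0$ is physically built. Set $\ell=4b_K+1$. By Eq.~(\ref{stretch}) the sides of $\mathcal N_0$ are at most $\exp(2/b_*)(L_k+2b_K)$. Since $b_{K-1}=O(\log(L/\epsilon))$, this gives Eq.~(\ref{size}) for large $b_*$.

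We decode from level $0$ to level $K$ and apply the Pauli correction for $\mathcal N_K$. By the choice of $b_{K-1}$, every cost $b_i^{O(b_i)}$ is polynomial in $L/\epsilon$. So are the decoding time and the expected time to construct the network.

It remains to bound the probabilities. Assign each circuit location to a site of $\mathcal N_0$. A fault changes only the outcomes on edges at that site and the outputs of that site. Let $\kappa_i$ map the lattice of $\mathcal N_i$ onto that of $\mathcal N_{i+1}$ by collapsing each new coordinate to the preceding old one. This map does not increase distances.

A level $i$ block $z$ has side $b_i$, and $z^+$ denotes its union with the $3^D-1$ adjacent blocks. Its \emph{domain} is the set of physical sites that the successive collapses map into $z^+$. We say that $z$ is \emph{near} a level $i+1$ block $Z$ if $\kappa_i(z^+)\subseteq Z^+$. In that case the domain of $z$ lies in the domain of $Z$. The preimage of $Z^+$ has side at most $7b_{i+1}$, so at most $n_i=b_{i+1}^D$ blocks are near $Z$.

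Mark a level $0$ block if there is a fault in its domain. Mark a level $i+1$ block if more than $t_i$ marked blocks are near it. Whether a block is marked depends only on the faults in its domain. By (B), the inequality $b_{i+1}\ge8R_i$, and induction, the error at each level is supported on marked blocks.

Let $\Delta$ consist of the terminals for which, at some level $i<K$, a marked block is near the level $i+1$ block containing the terminal. By (B), $\Delta$ contains the support of every operator $g$ produced in decoding. It also contains every terminal with a fault at its own site. Therefore, if no level $K$ block carrying an edge of $\mathcal N_K$ is marked, the output is the target state up to a Pauli on $\Delta$.

All these events are preserved when faults are added. For such an event $A$, let $\mu(A)=\sum_Fp^{|F|}$, summed over the minimal fault sets $F$ that cause it. Then $\Pr[A]\le\mu(A)$. The function $\mu$ is subadditive under unions. It is submultiplicative under intersections of events that depend on disjoint locations.

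Let $\mu_i$ be the largest value of $\mu$ for the marking of a level $i$ block. Among more than $t_i=3^Db_i$ blocks, some $b_i$ have block coordinates that agree modulo $3$, and these have disjoint domains. Hence
\begin{equation}
\mu_0=O(b_0^Dp),\qquad \mu_{i+1}\le(n_i\mu_i)^{b_i}.
\end{equation}
Since $b_0$ and $b_1$ are bounded, there is a constant $p_*$ such that $\theta=p/p_*\le1$ implies the case $i=0$ of
\begin{equation}
n_i\mu_i\le\theta/b_i\qquad(i<K).
\label{inv}
\end{equation}
If Eq.~(\ref{inv}) holds at level $i$, then $\mu_{i+1}\le\theta b_i^{-b_i}$. By Eq.~(\ref{scales}), $n_{i+1}b_{i+1}$ is at most a fixed power of $b_i$, which is less than $b_i^{b_i}$ for large $b_*$. So Eq.~(\ref{inv}) holds at every level.

At most $L^D$ level $K$ blocks carry edges. The probability that one of them is marked is thus at most $L^Db_{K-1}^{-b_{K-1}}\le\epsilon$. The event that a given terminal lies in $\Delta$ has
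\begin{equation}
\mu\le\sum_{i<K}n_i\mu_i\le\theta\sum_{i<K}1/b_i\le\theta .
\end{equation}
It depends only on faults at sites that collapse to within $2b_K$ of that terminal. For terminals at distance at least $\ell$ these sets of sites are disjoint. Submultiplicativity gives Eq.~(\ref{ls}) and completes the proof of the main result.

We can now lay out a bus for $n$ memory nodes, with $n$ even. Let $\lambda$ be the least even integer with $\lambda^{D-1}\ge n$, and add dummy nodes to reach equality. Give each node a vertical column over a base of side $\lambda$ and dimension $D-1$. Let $\ell$ be the length in Eq.~(\ref{size}) for $L=2D\lambda$. There is a constant $c>0$ such that $\ell^D\le\lambda$ whenever $\epsilon\ge\exp(-n^c)$ and $n$ is large.

Number the residues modulo $\ell$ of the base coordinates from $0$ to $\ell^{D-1}-1$. Place the terminal of a column at height $\ell$ times the number of its residue. Any two terminals are then at least $\ell$ apart, and all lie below height $\lambda$.

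From each terminal run a wire of Bell pairs upward. Given a pairing, choose a permutation of the columns that brings partners to neighboring columns. Any permutation of the base is a product of $2D-3$ permutations that each change a single coordinate \cite{ab}. Each factor uses $\lambda$ further heights: the wire at position $j$ of its line crosses to its new position at the $j$th of them. No edge carries more than two wires. At the top, join the wires of partners.

This network produces the required Bell pairs and has constant width. Protecting it gives a constant depth bus with
\begin{equation}
N=O(\lambda^D)=O\big(n^{D/(D-1)}\big)
\label{upper}
\end{equation}
noisy qubits. The positions of the terminals do not depend on the pairing. Except with probability $\epsilon$, the errors on the delivered pairs obey Eq.~(\ref{ls}) for \emph{every} set of terminals.

To perform a layer of nonlocal gates, store each memory qubit at its terminal and double the wires. Teleport one qubit of each pair to its partner, apply the gate, and teleport the qubit back. We count these few operations among the locations of the terminal sites, which changes $p_*$ by a constant factor. A gate is then faulty only if one of its two terminals is in $\Delta$. Different layers use different locations, so the bounds on $\mu$ multiply across layers.

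Thus any circuit of depth $T$ on $n$ qubits, with arbitrary connectivity and arbitrary two qubit gates, runs in depth $O(T)$ on the lattice (\ref{upper}). Except with probability $T\epsilon$, it suffers only local stochastic gate faults of strength $O(p)$. A fault tolerance scheme designed without regard to geometry can therefore be run on top of the bus, as in Ref.~\cite{ck2}.

The same planar area suffices for more than pairings. Every $n$ qubit Clifford unitary $U$ has a circuit of depth $O(n)$ on a line \cite{mr}. Laying its time direction along a second axis gives a network of side $O(n)$ whose target is the Choi state of $U$. Extend its $2n$ open wires by staggered lengths below $\ell^2$ so that their ends are separated by $\ell$. Then protect the network and teleport the input through it. Except with probability $\epsilon$, this applies $U$ in constant depth on $O(n^2)$ noisy qubits, preceded and followed by local stochastic Pauli noise of strength $O(p)$.

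These sizes cannot be improved, even with perfect operations. The argument is a standard one based on cuts, and a tradeoff of the same form holds for syndrome extraction \cite{dbt}. Place $N$ qubits at any distinct sites of $\mathbb Z^D$, with $n$ of them designated as memory. Allow $d$ layers of nearest neighbor gates on a product state, together with measurements and free classical communication. Suppose that for every pairing each pair can be given Bell fidelity at least $0.9$.

Consider a region with at least $n/4D$ memory qubits on each side, and pair that many across its boundary. Twirling shows that each such pair has coherent information above $1/3$ bit, and by strong subadditivity the total is at least the sum. A gate across the boundary multiplies the Schmidt number by at most four. The boundary must therefore cross at least $k=n/(24Dd)$ edges between qubits.

Along each axis take a minimal interval that leaves fewer than $n/4D$ memory qubits beyond either end. Every cut within this interval crosses at least $k$ edges, and there are at most $N$ edges along the axis. The product of the intervals is thus a box with sides at most $s=N/k+1$. It holds at least $n/2$ memory qubits.

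If one slice of this box holds $n/4$ of them, then $s^{D-1}\ge n/4$. Otherwise some run of consecutive slices holds between $n/4$ and $n/2$, and its boundary gives $2Ds^{D-1}\ge k$. In either case, for large $n/d$,
\begin{equation}
N=\Omega\big((n/d)^{D/(D-1)}\big).
\end{equation}
This matches Eq.~(\ref{upper}). It also matches the bound for Clifford unitaries in the plane, since these can create any pairing.

The question of Ref.~\cite{bsw} therefore has the same answer, up to constants, with and without noise. Connecting $n$ nodes in arbitrary pairs in constant time takes $\Theta(n^2)$ qubits in two dimensions and $\Theta(n^{3/2})$ in three. The result is asymptotic. We have not tried to optimize the threshold or the margin $\ell$, and the values given by the proof are far from practical. In one respect our guarantee is weaker than that of Ref.~\cite{ck2}, whose effective noise is exactly local stochastic. Ours excludes an event of probability $\epsilon$ per layer. This can be any inverse polynomial with polynomial time decoding, or as small as $\exp(-n^c)$ with slower decoding. We do not know whether this term can be removed at the optimal size, or whether the decoding can be done by noisy local hardware at the same cost.

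\end{document}
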